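\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open problem}
\newcommand{\fun}{\mathrm{fun}}

\title{Graph functionality, neighbourhood complexity and equalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex of a graph is a function of a set $F$ of other vertices if, for each remaining vertex,
adjacency to it is determined by the adjacencies to $F$. A graph has functionality at most $t$ if
each of its induced subgraphs has a vertex that is a function of at most $t$ others. Alecu, Atminas
and Lozin proved that functionality is bounded for graphs of bounded clique-width or degeneracy and
for line graphs of $k$-uniform hypergraphs with $k\le 3$, and they asked about larger $k$.
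We prove a common generalization of these results: functionality is bounded whenever adjacency is a
Boolean function of one graph of linear neighbourhood complexity and of boundedly many equalities
between vertex labels. This fails if two such graphs are allowed, even of clique-width at most~3.
For line graphs of $k$-uniform hypergraphs, and for graphs defined by $k$ equalities, we show that
the maximum functionality is $2^{\Theta(k)}$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with adjacency matrix $A=A_G$. A vertex $x$ is a {\it function}
of a set $F\subseteq V-\{x\}$ if, for $z\notin F\cup\{x\}$, the value $A(x,z)$ depends only on the
vector $(A(y,z))_{y\in F}$. The least size of such a set is the {\it functionality} of $x$. The
functionality $\fun(G)$ of $G$ is the least $t$ such that every non-empty induced subgraph of $G$ has a
vertex whose functionality in that subgraph is at most $t$.

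This parameter was introduced by Alecu, Atminas and Lozin \cite{AAL}. They bounded it for graphs of
bounded degeneracy or clique-width, and for unit interval graphs, permutation graphs and line graphs.
They also obtained the bound 462 for line graphs of 3-uniform hypergraphs and asked whether a bound
exists for every uniformity. We know of no earlier answer for any uniformity greater than 3.
Later, functionality was shown to be bounded for interval graphs and unbounded for intersection graphs
of boxes in $\mathbb R^3$ \cite{box}, and its maximum over all $n$-vertex graphs was found to be
$n^{1/2+o(1)}$ \cite{bounds}.

The result on clique-width has since been extended considerably. Say that a graph $H$ has
{\it neighbourhood ratio} at most $c$, where $c\ge1$, if
$$|\{N_H(x)\cap Z\ :\ x\in V(H)\}|\le c|Z|\quad\mbox{for every non-empty } Z\subseteq V(H).$$
A class has {\it linear neighbourhood complexity} if this ratio is bounded on it. Examples are the
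classes of bounded twin-width \cite{kernels}, and hence those of bounded clique-width, the classes of
bounded merge-width \cite{BG}, and all hereditary classes with $n!\,2^{O(n)}$ labelled $n$-vertex
graphs \cite{small}. Unit interval graphs are another example, as one sees by sliding a unit interval
along the line. By Haussler's packing lemma, graphs in such a class contain two vertices whose
neighbourhoods differ in boundedly many places (see \cite[Appendix A]{APSP}), and so they have bounded
functionality. This argument does not reach line graphs, which need not contain such a pair.

In this paper we prove a theorem that covers both situations. An {\it equality} on $V$ is a function
$E:V\times V\to\{0,1\}$ for which there are two labellings $a,b$ of $V$ such that $E(x,z)=1$ exactly
when $a(x)=b(z)$. We call $G$ a {\it $(c,k)$-graph} if
\begin{equation}\label{eq:def}
A(x,z)=f\big(A_H(x,z),E_1(x,z),\ldots,E_k(x,z)\big)\quad\mbox{for all distinct } x,z\in V,
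\end{equation}
where $H$ is a graph on $V$ of neighbourhood ratio at most $c$, the $E_i$ are equalities, and $f$ is a
Boolean function. If $f$ ignores its first variable, we say that $G$ is {\it defined by $k$ equalities}.

Hereditary classes of graphs defined by boundedly many equalities are known as set-defined classes, or
as classes with equality-based labelling schemes \cite{setdef,HWZ}. A graph of degeneracy $d$ is defined
by $2d$ equalities: each vertex lists its later neighbours in a degeneracy order, and we test whether
one of $x,z$ is on the list of the other. The line graph of a $k$-uniform hypergraph is defined by $k^2$
equalities. So is any graph on a family of $k$-sets in which adjacency depends only on the size of the
intersection.

Our main result, Theorem~\ref{thm:main}, states that {\it the functionality of a $(c,k)$-graph is
bounded in terms of $c$ and $k$}. The case $k=0$ is the known result on linear neighbourhood complexity.
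The theorem also covers all set-defined classes, and graphs such as the union, intersection or
symmetric difference of a line graph and a graph of bounded clique-width on the same vertex set.
It is a qualitative generalization: it does not improve the bound $2\,{\rm cwd}(G)-1$ of \cite{AAL} in
terms of clique-width, and we do not recover the results on permutation and interval graphs.

The upper bounds are proved in Section~\ref{sec:small}. Before the main theorem we treat two special
cases, where we obtain explicit bounds. Line graphs of $k$-uniform hypergraphs have functionality less
than $k\binom{2k}{k}$, which answers the question of \cite{AAL} and replaces 462 by 59 for $k=3$.
Graphs defined by $k$ equalities have functionality $O(54^k)$. In Section~\ref{sec:large} we show that
exponential growth is unavoidable in both cases, and that \eqref{eq:def} cannot be allowed to involve
a second graph $H$. Section~\ref{sec:conclusion} lists some open problems.

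We write $[k]=\{1,\ldots,k\}$. For a set $F$ of vertices, $N[F]$ consists of $F$ and all neighbours of
its vertices. A vertex {\it distinguishes} two vertices if it is adjacent to exactly one of them.
A hypergraph has {\it rank} at most $k$ if its hyperedges have at most $k$ elements, and its {\it line
graph} is the intersection graph of its hyperedges. Functionality is unchanged by complementation.
Every class considered in Section~\ref{sec:small} is closed under taking induced subgraphs, so it is
always enough to find one vertex of small functionality.

\section{Graphs of small functionality}
\label{sec:small}

The three parts of this section can be read independently.

\subsection{Line graphs of hypergraphs}

We use the set-pair inequality of Bollob\'as \cite{Bollobas}: if $X_1,\ldots,X_m$ have size at most $p$,
$Y_1,\ldots,Y_m$ have size at most $q$, and $X_i\cap Y_j=\emptyset$ exactly when $i=j$, then
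$m\le\binom{p+q}{q}$. The first paragraph of the following proof is its standard application to
representative families.

\begin{theorem}\label{thm:hyper}
For $k\ge1$, the line graph of a hypergraph of rank at most $k$ has functionality less than
$k\binom{2k}{k}$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the family of hyperedges. For an element $v$ lying in some hyperedge, let
$\mathcal S_v$ be the family of hyperedges containing $v$. Choose a minimal
$\mathcal R_v\subseteq\mathcal S_v$ such that any set of size at most $k$ that meets all members of
$\mathcal R_v$ meets all members of $\mathcal S_v$. By minimality, for each $e\in\mathcal R_v$ there is a
set $Y_e$ of size at most $k$ that meets all members of $\mathcal R_v-\{e\}$ but not all members of
$\mathcal S_v$. Then $Y_e$ misses $e$, and in particular $v\notin Y_e$. The set-pair inequality for the
pairs $(e-\{v\},Y_e)$ gives $|\mathcal R_v|\le\binom{2k-1}{k}=\frac12\binom{2k}{k}$.

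For $e\in\mathcal S_v$, put $F(e,v)=\mathcal R_v$ if $e\notin\mathcal R_v$, and
$F(e,v)=\mathcal S_v-\{e\}$ otherwise. We claim that $e$ is a function of
$F(e)=\bigcup_{v\in e}F(e,v)$. Namely, a hyperedge $e'\notin F(e)\cup\{e\}$ meets $e$ if and only if
there is a $v\in e$ such that $e\notin\mathcal R_v$ and $e'$ meets all members of $\mathcal R_v$.
This condition is sufficient by the choice of $\mathcal R_v$. Conversely, let $v\in e\cap e'$. Then $e'$
meets all members of $\mathcal R_v$, and $e\notin\mathcal R_v$ because $e'\notin F(e)$.

Finally,
$$\sum_{e\in\mathcal S_v}|F(e,v)|
=(|\mathcal S_v|-|\mathcal R_v|)|\mathcal R_v|+|\mathcal R_v|(|\mathcal S_v|-1)
<\binom{2k}{k}|\mathcal S_v|.$$
Since $\sum_v|\mathcal S_v|\le k|\mathcal S|$, some hyperedge $e$ has $|F(e)|<k\binom{2k}{k}$.
\end{proof}

\subsection{Graphs defined by equalities}

For an arbitrary Boolean function of equalities, we combine a rank argument with a random colouring of
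the labels, of the kind used in the random separation method \cite{CCC}. We also need the
$\varepsilon$-net theorem \cite{HW}: if a set system on a finite probability space has VC-dimension at
most $d$, where $d\ge1$, and $0<\varepsilon\le\frac12$, then some
$O(\frac d\varepsilon\log\frac1\varepsilon)$ points meet all its sets of measure at least $\varepsilon$.

\begin{theorem}\label{thm:eq}
Graphs defined by $k\ge1$ equalities have functionality $O(54^k)$.
\end{theorem}

\begin{proof}
Let $G$ have $n\ge2$ vertices, and let $a_i,b_i$ be the labellings giving the $i$-th equality. Put
$$I(x,z)=\{i: a_i(x)=b_i(z)\},\qquad {\rm ag}(x,y)=\{i: a_i(x)=a_i(y)\}.$$
We view $f$ as a function on subsets of $[k]$, so that $A(x,z)=f(I(x,z))$ for $x\ne z$.
Let $D=4\cdot27^k$ and $p=(4/27)^k$. For $I\subseteq[k]$, call $x$ {\it $I$-heavy} if the set
$Z_I(x)=\{z: I\subseteq I(x,z)\}$ has more than $D$ elements. Different tuples $(a_i(x))_{i\in I}$ give
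disjoint sets $Z_I(x)$, so the $I$-heavy vertices have at most $n/D$ different such tuples.

\medskip
{\it Step} 1: choosing the vertex. Colour each pair $(i,\sigma)$, where $i\in[k]$ and $\sigma$ is a
label, red with probability $1/3$ and blue otherwise, independently. A vertex $x$ is {\it red} if all
the pairs $(i,a_i(x))$ are red. For $I,J\subseteq[k]$, an {\it $(I,J)$-partner} of $x$ is a red vertex
$y\ne x$ with
$$f(I\cap{\rm ag}(x,y))\ne f(J\cap{\rm ag}(x,y)).$$
When $f(I)=1$ and $f(J)=0$, we call $x$ {\it $(I,J)$-lonely} if it is red, $I$-heavy and $J$-heavy, and
has no $(I,J)$-partner.

Consider the matrix with entries $f(I\cap{\rm ag}(x,y))-f(J\cap{\rm ag}(x,y))$, where $x$ and $y$ range
over the $(I,J)$-lonely vertices. It is an identity matrix. It is also the difference of two matrices
with at most $n/D$ distinct rows each. Hence, in every colouring, at most $2n/D$ vertices are
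$(I,J)$-lonely. By averaging, we can fix a vertex $x$ whose probability of being lonely for some pair
$(I,J)$ is at most $2\cdot4^k/D=p/2$. Let $F_0$ be the union of the sets $Z_I(x)$ over all $I$ for which
$x$ is not $I$-heavy. Then $|F_0|\le2^kD=4\cdot54^k$.

\medskip
{\it Step} 2: distinguishing its neighbours from its non-neighbours. Define a distribution $\mu$ on
$V-\{x\}$ as follows. Take a random colouring and, independently, a uniformly random pair $(I,J)$ of
subsets of $[k]$. Return the first $(I,J)$-partner of $x$ in some fixed order, or a fixed vertex of
$V-\{x\}$ if there is no partner.

Let $z,z'\notin F_0\cup\{x\}$ be a neighbour and a non-neighbour of $x$, respectively, and put
$I=I(x,z)$ and $J=I(x,z')$. Then $f(I)=1$, $f(J)=0$, and $x$ is both $I$-heavy and $J$-heavy. Consider the
event that $x$ is red, while the pairs $(i,b_i(z))$ for $i\notin I$ and $(i,b_i(z'))$ for $i\notin J$
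are all blue. For each $i$ it requires one pair to be red and at most two other pairs to be blue, so its
probability is at least $p$. On this event every red vertex $y$ satisfies
$$I(y,z)=I\cap{\rm ag}(x,y)\quad\mbox{and}\quad I(y,z')=J\cap{\rm ag}(x,y).$$
With probability at least $p/2$ the event occurs and $x$ is not $(I,J)$-lonely. In that case $x$ has an
$(I,J)$-partner, and all such partners belong to
$$S(z,z')=\{y\ne x\ :\ f(I(y,z))\ne f(I(y,z'))\}.$$
Therefore $\mu(S(z,z'))\ge4^{-k}p/2=27^{-k}/2$.

On a set of $s$ vertices, the sets $\{y: a_i(y)=\sigma\}$ with $i$ fixed have at most $s+1$ different
traces. So the sets $S(z,z')$ have at most $(s+1)^{2k}$ traces, and their VC-dimension is $O(k^2)$.
By the $\varepsilon$-net theorem, some set $F_1$ of $O(k^327^k)$ vertices meets $S(z,z')$ for all pairs
$z,z'$ as above. If also $z,z'\notin F_1$, then a vertex of $F_1\cap S(z,z')$ distinguishes $z$ and $z'$
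in $G$. Thus $x$ is a function of $(F_0\cup F_1)-\{x\}$.
\end{proof}

The {\it factorization norm} $\gamma_2(A)$ is the least $\gamma$ such that
$A(x,z)=\langle u_x,v_z\rangle$ for some Euclidean vectors with $\|u_x\|\le1$ and $\|v_z\|\le\gamma$.
Beke, Goh, Hatami, Jaffe and Naylor \cite[Theorem 1.1]{Schur} proved that a 0-1 matrix of factorization
norm at most $\gamma$ is a signed sum of equalities (which they call blocky matrices), the number of
summands being bounded in terms of $\gamma$. Together with Theorem~\ref{thm:eq}, this gives the
following.

\begin{cor}
The functionality of a graph is bounded by a function of the factorization norm of its adjacency matrix.
\end{cor}

\subsection{Equalities and linear neighbourhood complexity}

We now turn to $(c,k)$-graphs. Expanding $f$ writes the adjacency matrix as a sum of $2^k$ terms.
We will construct averaging operators on its rows, each of which preserves some terms, almost
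annihilates some others, and acts in an unknown way on the rest. We will then find a polynomial in these
operators that has no constant term and almost preserves all the terms. It expresses one row through
boundedly many others.

Throughout this part, $H$ is a graph of neighbourhood ratio at most $c$ on a set $V$ of $n$ vertices.
For $Z\subseteq V$, let $d_Z(x,y)$ be the number of $z\in Z$ with $A_H(x,z)\ne A_H(y,z)$. This function
satisfies the triangle inequality, and the {\it $Z$-diameter} of a set is its diameter with respect to
$d_Z$.

We use the linear case of Haussler's packing lemma \cite{Haussler} (see also \cite[Lemma 2.1]{odd}).
It gives a positive integer $\kappa=\kappa(c)$ with the following property. If a family of subsets of $Z$
has at most $c|Y|$ traces on each non-empty $Y\subseteq Z$, and any two members differ in at least $d$
elements, where $1\le d\le|Z|$, then the family has at most $\kappa|Z|/d$ members. Take a maximal set of
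vertices at pairwise $d_Z$-distance at least $d$, and assign each vertex to a nearest one of them.
This shows that, for every $Z\subseteq V$ and every positive integer $d$,
\begin{equation}\label{eq:packing}
V \mbox{ has a partition into at most } 1+\kappa|Z|/d \mbox{ sets of $Z$-diameter at most } 2d.
\end{equation}

Our first lemma merges several partitions at the cost of the sum of their sizes, whereas their common
refinement could cost the product. Its proof iterates Bondy's argument on distinguishing sets
\cite{Bondy}, much as spanning forests are iterated in \cite{NI}.

\begin{lemma}\label{lem:merge}
Let $P,Z_1,\ldots,Z_h\subseteq V$ with $P\ne\emptyset$ and $h\ge1$, and let $d$ be a positive integer.
Suppose that, for each $i$, the set $P$ has a partition into $\ell_i$ sets of $Z_i$-diameter at most $d$.
Then $P$ has a partition into at most $6\kappa\sum_i\ell_i$ sets that have $Z_i$-diameter at most $6d$
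for all $i$.
\end{lemma}

\begin{proof}
Let $R_i$ contain one representative of each part of the $i$-th partition. Any set $Y\subseteq V$ has a
subset of size less than $\ell_i$ that distinguishes, in $H$, the same pairs of $R_i$ as $Y$ does.
Indeed, we can add vertices of $Y$ one at a time, each of them splitting a class of vertices of $R_i$ not
yet distinguished. Remove such a subset from $Z_i$, then such a subset from what remains of $Z_i$, and
so on, for $5d$ rounds. The union $Z_i'$ of the removed subsets has size at most $5d\ell_i$, and
\begin{equation}\label{eq:cert}
d_{Z_i'}(u,v)\ge\min\{5d,\ d_{Z_i}(u,v)\}\quad\mbox{for all } u,v\in R_i,
\end{equation}
because each round removes a vertex distinguishing $u$ and $v$ as long as one is left.

By \eqref{eq:packing} applied to $Z'=\bigcup_iZ_i'$, the set $P$ has a partition into at most
$1+5\kappa\sum_i\ell_i\le6\kappa\sum_i\ell_i$ sets of $Z'$-diameter at most $2d$. Let $x,y$ lie in one of
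these sets, and let $u,v$ be their representatives in $R_i$. Then $d_{Z_i'}(u,v)\le d+2d+d<5d$.
So $d_{Z_i}(u,v)\le4d$ by \eqref{eq:cert}, and hence $d_{Z_i}(x,y)\le6d$.
\end{proof}

Next, let $T$ be a set of size $r\ge1$, which will index the terms. Suppose that labellings $a_t,b_t$
of $V$ are given for each $t\in T$, and put $Z_t(x)=\{z: b_t(z)=a_t(x)\}$.

\begin{definition}
Let $X\subseteq L\subseteq T$. A non-empty set $Q\subseteq V$ is an {\em $(X,L,d)$-cluster} if $a_t$ is
constant on $Q$ for each $t\in L$, and $Q$ has $Z_t(x)$-diameter at most $d$ for each $t\in X$ and
$x\in Q$. An {\em $L$-sunflower} of length $m$ is a sequence of vertices $y_1,\ldots,y_m$ such that, for
each $u\in T-L$, the labels $a_u(y_1),\ldots,a_u(y_m)$ are pairwise distinct.
\end{definition}

In particular, any sequence is a $T$-sunflower, even if it repeats vertices.

\begin{definition}
A {\em type} on $T$ is a map $K$ assigning to each $L\subseteq T$ a subset $K(L)\subseteq L$ so that
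\begin{itemize}
\item[\rm(K1)] $K(\{t\})=\{t\}$ for all $t\in T$;
\item[\rm(K2)] $L\cap K(L')\subseteq K(L)$ whenever $L\subseteq L'$.
\end{itemize}
A set $L$ is {\em closed} for $K$ if $K(L)\ne\emptyset$ and there is no $u\in T-L$ with
$K(L)\subseteq K(L\cup\{u\})$.
\end{definition}

By adding elements to $L$ one at a time, we see that every non-empty set $K(L)$ is contained in $K(L')$
for some closed $L'$.

The following lemma adapts F\"uredi's delta-system method \cite{Furedi} to clusters. The alternative
between a large sunflower and a small cover, on which it rests, is also used in \cite{AAL}.

\begin{lemma}\label{lem:clean}
For all $c,r,m$ there is a constant $C=C(c,r,m)$ with the following property. Let $d$ be a positive
integer and suppose that, for each $t\in T$, the set $V$ has a partition into at most $\ell$
$(\{t\},\{t\},d)$-clusters. Then there are a type $K$ and a set $W\subseteq V$ with $|W|\ge n/C$ such
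that, for every closed $L$, the set $W$ has a partition $\mathcal Q_L$ into at most $C\ell$
$(K(L),L,Cd)$-clusters, each containing an $L$-sunflower of length $m$.
\end{lemma}

\begin{proof}
Put $s=r2^r$, $\theta=6\kappa rm$, $\ell_j=\theta^j\ell$ and $d_j=6^jd$. We construct sets
$V=U_0\supseteq U_1\supseteq\cdots$ with $|U_j|\ge n/(2s)^j$. Given $U_j$, let $K_j(L)$ be the set of all
$t\in L$ such that $U_j$ has a partition into at most $\ell_j$ $(\{t\},L,d_j)$-clusters. A non-empty
subset of a cluster is a cluster with the same parameters. Hence $K_j$ is a type, and
$K_{j-1}(L)\subseteq K_j(L)$ for all $L$ and $j\ge1$.

Let $L$ be closed for $K_j$, and divide $U_j$ into cells according to the tuple $(a_u)_{u\in L}$. For
$t\in K_j(L)$, every $(\{t\},L,d_j)$-cluster in $U_j$ lies in one cell, and $Z_t(x)$ is the same for all
$x$ in a cell. Applying Lemma~\ref{lem:merge} in each cell, we obtain a partition $\mathcal P_L$ of $U_j$
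into at most $6\kappa r\ell_j$ $(K_j(L),L,d_{j+1})$-clusters.

Start with $W=U_j$ and repeat the following operation for as long as possible. If $L$ is closed,
$Q\in\mathcal P_L$, and $Q\cap W$ is non-empty but contains no $L$-sunflower of length $m$, delete
$Q\cap W$ from $W$. In this case $L\ne T$. Fix a maximal $L$-sunflower in $Q\cap W$; its length is less
than $m$. Each vertex being deleted has the same label $a_u$ as some member of this sunflower, for some
$u\in T-L$. Mark the vertex with one such pair $(L,u)$. Each pair $(L,Q)$ is used at most once, so $a_u$
takes fewer than $m$ values on the vertices of $Q$ marked $(L,u)$.

If fewer than half of the vertices of $U_j$ are deleted, we stop. Otherwise some mark $(L,u)$ is carried
by at least $|U_j|/(2s)$ vertices, and we let $U_{j+1}$ be the set of vertices with this mark. Divide
$U_{j+1}$ according to $\mathcal P_L$ and the value of $a_u$. This gives at most
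$6\kappa rm\ell_j=\ell_{j+1}$ parts, each of which is a $(K_j(L),L\cup\{u\},d_{j+1})$-cluster. Hence
$K_j(L)\subseteq K_{j+1}(L\cup\{u\})$. On the other hand, $K_j(L)\not\subseteq K_j(L\cup\{u\})$, because
$L$ is closed for $K_j$.

Thus $\sum_L|K_j(L)|$ strictly increases with $j$. It never exceeds $s$, so we stop at some $j\le s$.
Take $K=K_j$ and the final set $W$, and let $\mathcal Q_L$ consist of the non-empty sets $Q\cap W$ with
$Q\in\mathcal P_L$. The lemma holds with $C=\max\{2(2s)^s,\theta^{s+1}\}$.
\end{proof}

The last ingredient is purely algebraic. Given a type $K$, consider the ring of integer polynomials in
non-commuting variables $\pi_L$, one for each closed set $L$. For $t\in T$, the {\it $t$-generators} are
\begin{itemize}
\item[(a)] the monomials that contain a variable $\pi_L$ with $t\notin L$;
\item[(b)] the polynomials $w(1-\pi_L)$, where $w$ is a monomial (possibly 1) and $t\in K(L)$.
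\end{itemize}
We write $p\equiv_tp'$ if $p-p'$ is a signed sum of $t$-generators, repetitions allowed. These sums form
a left ideal, so $p\equiv_tp'$ implies $gp\equiv_tgp'$ for every polynomial $g$. Moreover,
$\pi_L\equiv_t1$ if $t\in K(L)$, and $\pi_Lp\equiv_t0$ for every $p$ if $t\notin L$.

\begin{lemma}\label{lem:poly}
For every type $K$ there is a polynomial $q$ with zero constant term such that $q\equiv_t1$ for all
$t\in T$.
\end{lemma}

\begin{proof}
For $X\subseteq Y\subseteq T$, say that $p$ {\it separates $X$ in $Y$} if $p\equiv_t1$ for $t\in X$ and
$p\equiv_t0$ for $t\in Y-X$. If $p$ and $p'$ separate $X$ and $X'$ in $Y$, then $1-p$ separates $Y-X$ and
$pp'$ separates $X\cap X'$. Also, 1 separates $Y$. So the sets that can be separated in $Y$ form a
Boolean algebra. Its minimal non-empty members partition $Y$, and we call them the {\it atoms} of $Y$.
A non-empty set is {\it indivisible} if it is its own only atom. We need two facts.
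\begin{itemize}
\item Every atom $X$ of $Y$ is indivisible. Indeed, if $p'$ separates $X$ in $Y$ and $p$ separates $X'$
in $X$, then $pp'$ separates $X'$ in $Y$.
\item Every indivisible subset $X$ of $Y$ lies in one atom of $Y$. Indeed, a polynomial that separates
$X'$ in $Y$ also separates $X'\cap X$ in $X$.
\end{itemize}

We claim that $K(X)=X$ for every indivisible set $X$, and prove this by induction on $|X|$. For $|X|=1$
it is (K1). Let $|X|\ge2$ and suppose that $t\in X-K(X)$. Among the indivisible proper subsets of $X$
containing $t$, one of which is $\{t\}$, choose a maximal one, $X'$. By induction $K(X')=X'$, so
$X'\subseteq K(L)$ for some closed $L$. We cannot have $X\subseteq L$, since (K2) would then give
$t\in K(X)$. Hence $Y=X\cap L$ is a proper subset of $X$ containing $X'$. By the two facts and the
maximality of $X'$, the set $X'$ is an atom of $Y$. Let $p$ separate $X'$ in $Y$. Then
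\begin{itemize}
\item $\pi_Lp\equiv_u\pi_L\equiv_u1$ for $u\in X'$;
\item $\pi_Lp\equiv_u0$ for $u\in Y-X'$, because $p\equiv_u0$;
\item $\pi_Lp\equiv_u0$ for $u\in X-Y$, because $u\notin L$.
\end{itemize}
So $\pi_Lp$ separates $X'$ in $X$. This contradicts the indivisibility of $X$ and proves the claim.

Now let $X_1,\ldots,X_h$ be the atoms of $T$, and let $p_i$ separate $X_i$ in $T$. By the claim,
$X_i\subseteq K(L_i)$ for some closed $L_i$. Put $q=\sum_i\pi_{L_i}p_i$. It has zero constant term, and
for $t\in X_i$ we have $q\equiv_t\pi_{L_i}\equiv_t1$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
There is a function $g$ such that $\fun(G)\le g(c,k)$ for every $(c,k)$-graph $G$.
\end{theorem}

\begin{proof}
Let $T$ be the set of all subsets of $[k]$, so that $r=2^k$. There are finitely many types on $T$. For
each of them fix a polynomial $q$ as in Lemma~\ref{lem:poly}. Choose a positive integer $\Lambda$ such
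that, for each type and each $t\in T$, the polynomial $1-q$ is a signed sum of at most $\Lambda$
$t$-generators of degree at most $\Lambda$. In particular, $q$ has degree at most $\Lambda$. Put
$m=3\Lambda r^2$, let $C=C(c,r,m)$ be given by Lemma~\ref{lem:clean}, and fix an integer
$D>2^rmC^2(\kappa+2)$. All these constants depend only on $c$ and $k$. Let $G$ satisfy \eqref{eq:def}.
We may assume that $n>D$, since otherwise every vertex has functionality less than $D$.

\medskip
{\it Step} 1: the terms. Over the integers we can write
$$f(h,e_1,\ldots,e_k)=\sum_{t\in T}f_t(h)\prod_{i\in t}e_i,$$
where $|f_t(h)|\le r$ by inclusion--exclusion. Each product $\prod_{i\in t}E_i$ is an equality, whose
labellings $a_t,b_t$ are tuples of the original labellings. For every $t$ and every vertex $y$ with
$|Z_t(y)|\le D$, change $a_t(y)$ to a new label $*$, which is not a value of $b_t$. From now on $a_t$ and
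$Z_t$ refer to the changed labellings. Define
$$M_t(y,z)=\begin{cases}f_t(A_H(y,z))&\mbox{if }a_t(y)=b_t(z),\\0&\mbox{otherwise,}\end{cases}
\qquad M=\sum_{t\in T}M_t.$$
Each row of $M$ differs from the same row of $A$ in at most $rD+1$ entries, counting the diagonal one.

Fix $t$. The vertices with $a_t(y)=*$, if there are any, form a $(\{t\},\{t\},2D)$-cluster, as their set
$Z_t(y)$ is empty. The vertices with any other given value of $a_t$ have a common set $Z=Z_t(y)$ with
$|Z|>D$. By \eqref{eq:packing}, they can be partitioned into at most $(\kappa+1)|Z|/D$ such clusters.
The sets $Z$ for different values are disjoint. So $V$ has a partition into at most
$\ell=(\kappa+2)n/D$ $(\{t\},\{t\},2D)$-clusters.

\medskip
{\it Step} 2: the operators. Apply Lemma~\ref{lem:clean} with $d=2D$ to obtain $K$, $W$ and the
partitions $\mathcal Q_L$, and let $q$ be the polynomial fixed for $K$. For every closed $L$, select an
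$L$-sunflower of length $m$ in each cluster of $\mathcal Q_L$. The selected sunflowers contain at most
$2^rmC\ell<n/C\le|W|$ vertices in total. Hence some vertex $x\in W$ belongs to none of them. We will show
that $x$ has bounded functionality.

Let the variable $\pi_L$ act on functions $\varphi:W\to\mathbb R$ by
$$(\pi_L\varphi)(y)=\frac1m\sum_{i=1}^m\varphi(y_i),$$
where $y_1,\ldots,y_m$ is the sunflower selected in the cluster of $\mathcal Q_L$ containing $y$.
Products of variables act by composition, the rightmost factor first. No $\pi_L$ increases the maximum
absolute value of a function.

Call a passage from $y$ to one of these vertices $y_i$, for any closed $L$, a {\it move}. Let $B$ be the
set of vertices reachable from $x$ in at least one and at most $\Lambda$ moves. Then $x\notin B$, and
$B\cup\{x\}$ has at most $\beta=(2^rm+1)^\Lambda$ elements. Since $q$ has zero constant term and degree
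at most $\Lambda$, there are real numbers $\lambda_y$ such that
\begin{equation}\label{eq:lambda}
(q\varphi)(x)=\sum_{y\in B}\lambda_y\varphi(y)\quad\mbox{for all }\varphi.
\end{equation}

Call a vertex $z\in V$ {\it exceptional} if one of the following holds:
\begin{itemize}
\item $M(y,z)\ne A(y,z)$ for some $y\in B\cup\{x\}$;
\item $M_t(y,z)\ne M_t(y',z)$ for some closed $L$, some $t\in K(L)$, and some $y,y'\in B\cup\{x\}$ lying
in the same cluster of $\mathcal Q_L$.
\end{itemize}
In the second case $a_t(y)=a_t(y')$, so $z$ lies in $Z_t(y)$ and distinguishes $y$ and $y'$ in $H$. For
given $t,y,y'$ there are at most $2CD$ such vertices. Hence the number of exceptional vertices is at
most $\beta(rD+1)+2\beta^2rCD$.

\medskip
{\it Step} 3: recovering the row of $x$. Let $z$ be non-exceptional, let $t\in T$, and put
$\varphi_t(y)=M_t(y,z)$ for $y\in W$. We apply each $t$-generator of degree at most $\Lambda$ to
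$\varphi_t$ and estimate the value at $x$.

A generator of kind (a) can be written as $w\pi_Lw'$, where $t\notin L$ and every variable $\pi_{L'}$ of
$w'$ has $t\in L'$. The function $\varphi_t$ is bounded by $r$ in absolute value and vanishes outside
$P=\{y\in W: a_t(y)=b_t(z)\}$. The same is true of $w'\varphi_t$, because $a_t$ is constant on the
clusters of $\mathcal Q_{L'}$ when $t\in L'$. An $L$-sunflower has at most one member in $P$. Therefore
$\pi_Lw'\varphi_t$ is bounded by $r/m$ in absolute value, and so is $w\pi_Lw'\varphi_t$.

For a generator $w(1-\pi_L)$ of kind (b), the value at $x$ is an average of differences
$\varphi_t(y)-\varphi_t(y')$, where $y,y'\in B\cup\{x\}$ lie in the same cluster of $\mathcal Q_L$.
As $t\in K(L)$ and $z$ is not exceptional, all these differences are zero.

It follows that $|\varphi_t(x)-(q\varphi_t)(x)|\le\Lambda r/m$. We sum over $t$ and use
\eqref{eq:lambda}, together with the fact that $M(y,z)=A(y,z)$ for $y\in B\cup\{x\}$. This gives
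$$\Big|A(x,z)-\sum_{y\in B}\lambda_yA(y,z)\Big|\le\frac{\Lambda r^2}{m}=\frac13.$$
So for every non-exceptional $z$, the value $A(x,z)$ is the integer nearest to
$\sum_{y\in B}\lambda_yA(y,z)$. The coefficients $\lambda_y$ do not depend on $z$. Hence $x$ is a function
of the set consisting of $B$ and the exceptional vertices other than $x$. The size of this set is
bounded in terms of $c$ and $k$.
\end{proof}

\section{Graphs of large functionality}
\label{sec:large}

This section shows the limits of the preceding theorems. Both constructions use the following variant of
a lemma from \cite[Section 4]{box}. Here a 4-cycle need not be induced.

\begin{lemma}\label{lem:C4}
A graph with minimum degree at least $\delta$ and no 4-cycle has functionality at least $\delta/2-1$.
\end{lemma}

\begin{proof}
Two vertices have at most one common neighbour. So a vertex outside a set $F$ has at most $2|F|$
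neighbours in $N[F]$. Suppose that $x$ is a function of $F$ and $2|F|+2<\delta$. Then $x$ has a neighbour
$z\notin N[F]$, and $z$ in turn has a neighbour $z'\notin N[F\cup\{x\}]$. Both vertices lie outside
$F\cup\{x\}$ and have no neighbours in $F$, but only $z$ is adjacent to $x$. This is a contradiction.
\end{proof}

\subsection{An exponential lower bound}

\begin{theorem}\label{thm:lower}
For every $k\ge1$ there is a graph of functionality at least $1.1^k/24-1$ that is both the line graph of
a $k$-uniform hypergraph and defined by $k$ equalities.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the graph on $\{0,1,2\}^k$ in which two words are adjacent if they differ in every
position. In the complement of an induced subgraph of $\Gamma$, two words $x,z$ are adjacent exactly
when $x_i=z_i$ for some $i$. Such a complement is defined by $k$ equalities, and it is the intersection
graph of the $k$-sets $\{(i,x_i): i\in[k]\}$. By Lemma~\ref{lem:C4}, it suffices to find a non-empty
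induced subgraph of $\Gamma$ with no 4-cycle and minimum degree at least $1.1^k/12$. We use the deletion
method.

The graph $\Gamma$ has $3^k$ vertices and $6^k/2$ edges. In a triangle there are 6 closed walks of length
4 from a given vertex. Between two given distinct vertices there are 3 walks of length 3 and one of
length 2. Consequently, a vertex of $\Gamma$ lies on at most $6^k$ 4-cycles, an edge lies on at most
$3^k$, and two adjacent vertices are never opposite on a 4-cycle.

Choose each vertex independently with probability $p=6^{-k/3}/3$. Then delete every chosen vertex that
lies on a 4-cycle of chosen vertices. Let $\Gamma'$ be the subgraph induced by what remains. Given that
both ends of an edge $uv$ are chosen, the probability that $u$ is deleted is at most
$$6^kp^3+3^kp^2\le\frac1{27}+\frac19<\frac14,$$
and the same holds for $v$. So the expected number of edges of $\Gamma'$ exceeds $6^kp^2/4$, while its
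expected number of vertices is at most $3^kp$. Hence, for some outcome,
$|E(\Gamma')|>\delta|V(\Gamma')|$ with $\delta=2^kp/4$. Deleting a vertex of degree at most $\delta$
preserves this inequality. Repeating this leaves a non-empty induced subgraph of minimum degree greater
than $\delta=(2/\sqrt[3]{6})^k/12>1.1^k/12$.
\end{proof}

Theorems~\ref{thm:hyper}, \ref{thm:eq} and \ref{thm:lower} together give the order of the exponent.

\begin{cor}
The maximum functionality of line graphs of $k$-uniform hypergraphs is $2^{\Theta(k)}$. The same holds
for graphs defined by $k$ equalities.
\end{cor}

\subsection{Two graphs of bounded clique-width}

Theorem~\ref{thm:main} allows any fixed number of equalities but only one graph $H$. This restriction
is necessary. The graphs below come from \cite{BCSTT}, and their functionality was shown to be unbounded
in \cite{box}. What we add is their description in terms of clique-width.

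\begin{theorem}
For every $q\ge2$ there are two graphs of clique-width at most 3 on the same vertex set whose
intersection has functionality at least $q/2-1$.
\end{theorem}

\begin{proof}
A {\it point} is a word of length $q$ over $[q]$. A {\it line} is a word $u{*}w$ of length $q$, where $u$
and $w$ are words over $[q]$, possibly empty. We define two bipartite graphs between points and lines.
In $H_1$ the line $u{*}w$ is adjacent to the points with prefix $u$, and in $H_2$ it is adjacent to the
points with suffix $w$. In $H_1\cap H_2$, a line is adjacent to the $q$ points obtained by replacing $*$
with a letter. This graph is $q$-regular, and two points have at most one common neighbour in it. So
Lemma~\ref{lem:C4} gives the bound on functionality.

To construct $H_1$ with three labels, we build for each word $u$ of length at most $q$ over $[q]$ the
subgraph induced by the points and lines beginning with $u$, with the points labelled 1 and the lines
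labelled 2. If $u$ has length $q$, this is a single point. Otherwise, take the disjoint union of the
graphs built for the $q$ one-letter extensions of $u$, add the lines $u{*}w$ with label 3, join labels 1
and 3, and rename 3 to 2. The empty word gives $H_1$. Reversing all words shows that $H_2$ is isomorphic
to $H_1$.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:conclusion}

We have shown that the maximum functionality of line graphs of $k$-uniform hypergraphs is finite and
grows exponentially. Our bounds place the rate of growth between $1.1$ and $4$.

\begin{problem}
Is this maximum of the form $(\alpha+o(1))^k$, and if so, what is $\alpha$?
\end{problem}

The proof of Theorem~\ref{thm:main} gives a far larger bound than that of Theorem~\ref{thm:eq}.

\begin{problem}
For fixed $c$, is the functionality of $(c,k)$-graphs at most $2^{O(k)}$?
\end{problem}

Permutation graphs and interval graphs have bounded functionality, but they do not have linear
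neighbourhood complexity, so our proof of Lemma~\ref{lem:merge} does not apply to them.

\begin{problem}
Is the functionality of graphs satisfying \eqref{eq:def} bounded in terms of $k$ when $H$ is a
permutation graph or an interval graph?
\end{problem}

\end{document}
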